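# Sharp Poisson approximation for random permutations without macroscopic cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an Ewens permutation of $n$ points conditioned to have no cycle longer than $\alpha$, and let $u=n/\alpha$. Assuming only that $u\to\infty$, we determine how well independent Poisson variables describe its cycles in total variation.

The $K$ longest cycles are within $O(K/u)$ of the Poisson model. We find the exact constant, and the limiting distance when $K$ is of order $u$. The counts of cycles of length at most $b\le\alpha-2$ are asymptotically Poisson if and only if $(\alpha-b)\log u/\alpha\to\infty$. We find the transition profile and an asymptotic formula for the distance throughout the range of convergence. Both results follow from an expansion for general sets of cycle lengths.

## 1. Introduction

### 1.1 The model

Fix $\vartheta>0$. For integers $2\le\alpha\le n$, choose a permutation of $[n]=\{1,\dots,n\}$ with no cycle longer than $\alpha$, with probability proportional to $\vartheta^{\#\text{cycles}}$. Let $C_j$ be its number of $j$-cycles. Let $\ell_1\ge\ell_2\ge\cdots$ be its cycle lengths, padded with zeros.

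Put $u=n/\alpha$, and define $x>0$, $w_j$ and $\mu_j$ by
$$\vartheta\sum_{j=1}^{\alpha}x^j=n,\qquad w_j=\vartheta x^j,\qquad \mu_j=w_j/j .$$
Let $Y_1,\dots,Y_\alpha$ be independent Poisson variables with means $\mu_j$. Let $\ell_1^*\ge\ell_2^*\ge\cdots$ list each $j$ exactly $Y_j$ times, followed by zeros. For $B\subset[\alpha]$ write $C_B=(C_j)_{j\in B}$, and similarly $Y_B$. We study
$$d_B=d_{TV}(C_B,Y_B),\qquad d_b=d_{[b]},\qquad D_K=d_{TV}\big((\ell_k)_{k\le K},(\ell^*_k)_{k\le K}\big).$$

**Conventions.** Limits are taken along an arbitrary sequence of parameters with $u\to\infty$. In particular $\alpha$ may be bounded, and $u$ may grow arbitrarily slowly. Inequalities are asserted for $u$ sufficiently large. This threshold, and the constants in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $\vartheta$, and on $\varepsilon$ where a fixed $\varepsilon\in(0,1)$ appears. The variable $Z$ is standard normal, and $N$ is a rate-one Poisson process with arrival times $\Gamma_k$.

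### 1.2 Previous results

The strongest results I know for this model are due to Betz, Mühlbauer, Schäfer and Zeindler [4], building on [5, 9]. They assume $n^{a_1}\le\alpha\le n^{a_2}$ with fixed $a_1,a_2\in(0,1)$ and prove the following.

* **Longest cycles** (Propositions 2.2 and 2.3, Theorem 2.5, Corollary 2.6). They obtain weak limits, without rates, for a fixed number of longest cycles. If $\mu_\alpha\to0$, the process
$$P_t=\#\{\text{cycles longer than }\alpha-\lfloor t/\mu_\alpha\rfloor\}$$
converges weakly to $N$.
* **Short cycles** (Theorem 2.8). If $b=o(\alpha)$, then $d_b=O(n^{\varepsilon}u^{-5/12})$. If $b=o(\alpha/\log n)$, then $d_b=O(u^{-1}+b\,n^{-5/12}\alpha^{-7/12}\log n)$.
* **Gaussian limits** (Theorem 2.9). Finitely many counts with diverging means are asymptotically independent and normal.

The papers [5, 8] compare short cycles with a different law, with means $1/j$; see Section 7.

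Several general results are relevant. Define the continuous, strictly increasing function
$$\Psi(\rho)=d_{TV}\big(\mathcal N(0,1),\mathcal N(0,1-\rho)\big),\qquad 0\le\rho\le1 .$$
This profile, and the constant $\mathbb E|Z^2-1|$, appear in the work of Diaconis and Freedman [7] on conditioned i.i.d. samples. Arratia, Stark and Tavaré [2] found exact total variation asymptotics for logarithmic assemblies.

DeSalvo and Menz [6] obtained the profile $\Psi$ for a broad class of combinatorial structures. Where their theorem applies, it overlaps with the profile statements in Theorems 2(a) and 3(b) below. It requires many of the dominant counts to have variance bounded below, so it does not apply when $\mu_\alpha\to0$ or when $\alpha$ is bounded.

### 1.3 New results

**Theorem 1 (longest cycles).**

(a) For all $K\ge1$, $\;D_K\lesssim K/u$.

(b) If $\mu_\alpha=o(K)$ and $K=o(u)$, then
$$D_K\sim \frac{c_K}{u},\qquad c_K=\tfrac14\,\mathbb E\big|(\Gamma_K-K)^2-K\big| .$$
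Here $c_1=2e^{-2}$, and $c_K\sim K/\sqrt{2\pi e}$ as $K\to\infty$.

(c) If $\alpha/\log n\to\infty$ and $K/u\to\kappa\in(0,\infty]$, then $D_K\to\Psi(\min(\kappa,1))$.

(d) Let $\mu_\alpha\le1$ and $H\ge1$. The total variation distance between $(P_t)_{t\le H}$ and $\big(N(\mu_\alpha\lfloor t/\mu_\alpha\rfloor)\big)_{t\le H}$ is $O(H^{3/2}/u)$. It tends to zero if and only if $H=o(u^{2/3})$.

Thus the weak limits of [4] for fixed $K$ become a total variation approximation for all $K=o(u)$. Parts (b) and (c) show that the rate and the range are optimal. Part (d) gives the exact time horizon for the homogeneous Poisson limit of [4].

For $B\subset[\alpha]$ put
$$T_B=\sum_{j\in B}jY_j,\qquad m_B=\mathbb ET_B=\sum_{j\in B}w_j,\qquad W_B=T_B-m_B,\qquad \sigma_B^2=\operatorname{Var}T_B=\sum_{j\in B}jw_j .$$
Write $T=T_{[\alpha]}$, $\sigma=\sigma_{[\alpha]}$ and $\rho_B=\sigma_B^2/\sigma^2$.

**Theorem 2 (cycles of length at most $b$).**

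(a) For $1\le b\le\alpha-2$,
$$d_b=\Psi\big(u^{-(1-b/\alpha)}\big)+o(1).$$
For $b\ge\alpha-1$ we have $d_b\gtrsim1$. Hence $d_b\to0$ if and only if $b\le\alpha-2$ eventually and $(\alpha-b)\log u/\alpha\to\infty$.

(b) Whenever $d_b\to0$, with $W=W_{[b]}$ and $s=\sigma_{[b]}$,
$$d_b\sim\frac{\mathbb E|W^2-s^2-\alpha W|}{4n\alpha}\asymp\frac sn+\frac{s^2}{n\alpha}.$$
In particular, in this range,
$$d_b\sim\frac{\mathbb E|W|}{4n}\ \ \text{ if } s/\alpha\to0,\qquad\quad d_b\sim\frac{b\,x^{b-\alpha}}{\alpha\sqrt{2\pi e}}\ \ \text{ if } s/\alpha\to\infty .$$

We have $b^2\lesssim s^2\lesssim b^2x^b$ and $x^\alpha=u^{1+o(1)}$. So in the range $b=o(\alpha)$ of [4] the true distance is $(b/n)u^{o(1)}$, and it is of exact order $b/n$ when $b\lesssim\alpha/\log u$. For $b=\lfloor\beta\alpha\rfloor$ with fixed $\beta\in(0,1)$ and $\alpha\to\infty$, it is $u^{-(1-\beta)+o(1)}$.

General sets of lengths can have congruence obstructions. Call $B\subset[\alpha]$ **regular** if its complement $A=[\alpha]\setminus B$ satisfies
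$$\nu(A):=\sum_{j:\ \{j,j+1\}\subset A}\mu_j\ \ge\ \log^4u .$$
Lemma 5 gives simple sufficient conditions. Put
$$a=\sigma^{-2}\sum_{j\le\alpha}j^2w_j,\qquad \mathcal E_B=\Big(\rho_B+\frac1u\Big)\Big(\rho_B+\frac{\mathbb E|W_B|}{n}\Big)+\frac{m_B}{n\,u^{10}} .$$

**Theorem 3 (arbitrary sets of lengths).**

(a) For every $B\subset[\alpha]$,
$$\Psi(\rho_B)-o(1)\le d_B\lesssim x\,m_B/n.$$
In particular, if $\alpha\ge\varepsilon\log n$, then $d_B\to0$ if and only if $m_B=o(n)$.

(b) If $B$ is regular, then $d_B=\Psi(\rho_B)+o(1)$.

(c) If $B$ is regular and $m_B\le n/2$, then
$$d_B=\frac{\mathbb E|W_B^2-\sigma_B^2-aW_B|}{4\sigma^2}+O(\mathcal E_B).$$

(d) If $\alpha/\log n\to\infty$ and $\liminf m_B/n>0$, then the law of $C_B$ stays a positive total variation distance away from the set of all product measures.

Proposition 9 also extends the central limit theorem of [4] to general linear statistics.

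The proofs start from the conditioning relation of Arratia and Tavaré [3]. The main difficulty is that $u$ may be far smaller than $\log n$, so direct bounds on the high-frequency part of a Fourier integral are too weak. Lemma 7 overcomes this. It shows that this part nearly satisfies the classical size-bias recursion for compound Poisson laws (see [1]), and then iterates that recursion.

## 2. Preliminaries

There are $n!/\prod_j j^{c_j}c_j!$ permutations with cycle counts $(c_j)$. Hence $C=(C_j)$ has the law of $Y=(Y_j)$ given $T=n$.

Throughout, $A=[\alpha]\setminus B$, $\;q(k)=\mathbb P(T_A=k)$ and $p=\mathbb P(T=n)$. The law of $C_B$ has density $L_B=q(n-T_B)/p$ with respect to that of $Y_B$. Therefore
$$d_B=\tfrac12\mathbb E|L_B-1|=\mathbb E(1-L_B)_+ .\tag{1}$$

For $k\ge2$, the $k$th cumulant of $W_B$ is $\sum_{B}j^k\mu_j\le(\max B)^{k-2}\sigma_B^2$. Hence, for each fixed $k \ge 1$,
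$$\mathbb EW_B^{2k}=O_k\big(\sigma_B^2(\sigma_B+\max B)^{2k-2}\big),\qquad\text{and}\qquad W_B/\sigma_B\Rightarrow Z\ \text{ if }\sigma_B/\alpha\to\infty.\tag{2}$$

Put $\xi=\alpha\log x$. Estimates of the following kind are standard (compare [9]).

**Lemma 4.** We have $x>1$, $\;\xi\sim\log u$, $\;u\le w_\alpha\le2u\xi$, and $\mu_\alpha\sim u(1-1/x)$. Moreover
$$\sigma^2=n\alpha\big(1+O(1/\xi)\big),\quad a=\alpha\big(1+O(1/\xi)\big),\quad \rho_B=\frac{m_B}n+O(1/\xi),\quad \rho_B\le \frac{2m_B}n .$$
The conditions $x\to1$, $\;\mu_\alpha=o(u)$ and $\alpha/\log n\to\infty$ are equivalent.

*Proof.* If $u>\vartheta$ then $x>1$, and so $n\le\alpha w_\alpha$. Thus $\vartheta e^\xi=w_\alpha\ge u$. Summing the geometric series gives
$$w_\alpha=n\,\frac{1-1/x}{1-e^{-\xi}}\le 2n\log x=2u\xi .$$
This proves the first four assertions. The final equivalences follow, using $\log n=\log u+\log\alpha$.

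Under the probability weights $w_j/m_{[b]}$ on $[b]$, the variable $b-j$ is a geometric variable conditioned to be less than $b$. Its mean is at most $1/(x-1)$, so
$$\sum_{j\le b}(b-j)w_j\le \frac{m_{[b]}}{\log x}.\tag{3}$$
Taking $b=\alpha$ gives $0\le\alpha m_B-\sigma_B^2\le n\alpha/\xi$ and $0\le(\alpha-a)\sigma^2\le n\alpha^2/\xi$. The remaining assertions follow. ∎

**Lemma 5.** The set $B$ is regular in each of the following cases:

(i) $x\,m_B\le n/4$;

(ii) $A$ is an interval with at least two elements and $m_A\ge\varepsilon n$.

*Proof.* Since $\alpha\ge2$, we have $x\le e^{\xi/2}\lesssim\sqrt{u\log u}$. In case (i),
$$\alpha\nu(A)\ge\sum_{j<\alpha}w_j-2m_B=\frac nx-\vartheta-2m_B\ge\frac n{2x}-\vartheta .$$
In case (ii), $m_A\le(1+x)\alpha\nu(A)$. In both cases $\nu(A)\gtrsim u/x\gtrsim\sqrt{u/\log u}$. ∎

## 3. Local estimates

Let $J=[1/\alpha,\,2\pi-1/\alpha]$.

**Lemma 6.** If $B$ is regular and $m_A\ge\varepsilon n$, then $|\mathbb Ee^{itT_A}|\le u^{-20}$ for all $t\in J$.

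*Proof.* The modulus equals $e^{-R(t)}$, where $R(t)=\sum_{j\in A}\mu_j(1-\cos jt)$. By symmetry it suffices to show that $R(t)\gtrsim\log^2u$ for $1/\alpha\le t\le\pi$. Put $\eta=\varepsilon/144$.

*Case $t\ge\eta/\xi$.* We have $\mu_{j+1}\ge\mu_j/2$ and
$$(1-\cos jt)+(1-\cos(j+1)t)\ge2-2\cos(t/2)\gtrsim t^2 .$$
Each index lies in at most two consecutive pairs. Hence $R(t)\gtrsim\nu(A)t^2\gtrsim\log^2u$.

*Case $1/\alpha\le t<\eta/\xi$.* Here $\alpha/\xi>1$, so $h=\lceil\alpha/\xi\rceil$ satisfies $h\le2\alpha/\xi$. Let
$$E=\{j\in[\alpha]:\operatorname{dist}(jt,2\pi\mathbb Z)\le\eta/\xi\}.$$
As $j$ runs through $h$ consecutive integers, $jt$ comes within $\eta/\xi$ of at most $ht+2$ multiples of $2\pi$. Each multiple accounts for at most $2\eta/(\xi t)+1\le3\eta/(\xi t)$ values of $j$. So such a block contains at most
$$\frac{3\eta h}{\xi}+\frac{6\eta\alpha}{\xi}\le9\eta h$$
elements of $E$.

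Cut $[\alpha]$ into blocks of length $h$, starting from the top. On block number $i=0,1,\dots$ we have $w_j\le w_\alpha e^{-i}$. Therefore
$$m_E\le18\eta hw_\alpha\le72\eta n=\varepsilon n/2 .$$
It follows that $R(t)\gtrsim\xi^{-2}\,m_{A\setminus E}/\alpha\gtrsim u/\log^2u$, which suffices. ∎

**Lemma 7 (high frequencies).** Let $\zeta_j$, $j\in[\alpha]$, be complex numbers with $|\zeta_j|\le w_j$. Let $F(t)$ be a constant multiple of $\exp(\sum_j\zeta_je^{ijt}/j)$, and suppose that $|F|\le\delta$ on $J$. For integers $k$ put
$$r(k)=\frac1{2\pi}\int_JF(t)e^{-ikt}\,dt .$$
Then
$$|r(k)|\lesssim\delta w_\alpha/n\qquad(k\ge\varepsilon n).\tag{4}$$
If $\zeta_j=w_j\mathbf 1_{j\notin B}$, then also
$$|r(n-l)-r(n)|\lesssim\delta w_\alpha^2\,(l+m_B)/n^2\qquad(0\le l\le(1-\varepsilon)n).\tag{5}$$

*Proof.* Extend $\zeta$ by zero to $\mathbb Z$, and put $\hat\zeta(t)=\sum_j\zeta_je^{ijt}$. Since $F'=i\hat\zeta F$, integration by parts gives
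$$k\,r(k)=\omega(k)+(\zeta*r)(k),\tag{6}$$
where
$$\omega(k)=\frac{i}{2\pi}\Big(F(-1/\alpha)e^{ik/\alpha}-F(1/\alpha)e^{-ik/\alpha}\Big).$$
Clearly $|\omega(k)|\le\delta$ and $|\omega(k)-\omega(k-l)|\le\delta l/\alpha$.

We have $\|\zeta\|_1\le n$ and $\|\zeta\|_2^2\le nw_\alpha$. The sequence $\zeta*r$ consists of the Fourier coefficients of $\hat\zeta F\mathbf 1_J$, so Parseval's identity gives $\|\zeta*r\|_2\le\delta\|\zeta\|_2$.

Let $k\ge\varepsilon n$. Then $k-j\ge\varepsilon n/2$ for all $j\le\alpha$. Apply (6) twice and use Cauchy–Schwarz:
$$k|r(k)|\le\delta+\sum_{j\le\alpha}\frac{|\zeta_j|}{k-j}\Big(\delta+|(\zeta*r)(k-j)|\Big)\le\delta+\frac{2\delta}{\varepsilon n}\big(\|\zeta\|_1+\|\zeta\|_2^2\big)\lesssim\delta w_\alpha .$$
This proves (4).

For (5), subtract (6) at $n-l$ from (6) at $n$:
$$n\big(r(n)-r(n-l)\big)=\omega(n)-\omega(n-l)-l\,r(n-l)+\sum_j(\zeta_j-\zeta_{j-l})\,r(n-j).$$
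Only $1\le j\le\alpha+l$ contribute to the sum. So (4), with $\varepsilon/2$ in place of $\varepsilon$, applies to every value of $r$ on the right.

The sequence $w_j\mathbf 1_{j\in[\alpha]}$ has total variation $2w_\alpha$. Hence $\sum_j|\zeta_j-\zeta_{j-l}|\le2lw_\alpha+2m_B$. Together with $1/\alpha\le w_\alpha/n$, this gives (5). ∎

**Proposition 8.** Let $B$ be regular with $m_A\ge\varepsilon n$. Put $\tau=\sigma_A$ and $\gamma=\tau^{-3}\sum_{j\in A}j^2w_j$. There are real functions $g$ on $\mathbb R$ and $r_*$ on $\mathbb Z$ such that
$$\sqrt{2\pi}\,\tau\,q(k)=g\Big(\frac{m_A-k}{\tau}\Big)+r_*(k).$$
Uniformly in $y\in\mathbb R$,
$$g(y)=e^{-y^2/2}+O(u^{-1/2}),\qquad g(0)=1+O(1/u),\tag{7}$$
$$g(y)-g(0)=\tfrac12\gamma y-\tfrac12y^2+O\big(u^{-3/2}|y|+u^{-1}y^2+y^4\big).\tag{8}$$
For $k\ge\varepsilon n$ and $0\le l\le(1-\varepsilon)n$,
$$|r_*(k)|\le u^{-10},\qquad |r_*(n-l)-r_*(n)|\le u^{-10}(l+m_B)/n .\tag{9}$$

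*Proof.* Split the Fourier inversion integral for $q(k)$ into $|t|\le1/\alpha$ and $t\in J$. Let $r_*$ be $\sqrt{2\pi}\,\tau$ times the second part. Lemmas 6 and 7 give (9), because $\tau\le n$ and $w_\alpha\lesssim u\log u$.

The first part gives
$$g(y)=\frac1{\sqrt{2\pi}}\int_{|z|\le\tau/\alpha}f(z)e^{izy}\,dz,\qquad f(z)=\mathbb Ee^{izW_A/\tau}.$$
By Lemma 4, $\tau/\alpha\asymp\sqrt u$, and so $\gamma\le\alpha/\tau\lesssim u^{-1/2}$. Write $f=e^{-R+iI}$, where
$$R=\sum_{A}\mu_j\big(1-\cos(jz/\tau)\big),\qquad I=\sum_A\mu_j\big(\sin(jz/\tau)-jz/\tau\big).$$
On the range of integration $|jz/\tau|\le1$. Taylor's formula gives $R\ge z^2/3$ and $|I|\le\gamma|z|^3/6$, and
$$R=z^2/2+O(z^4/u),\qquad I=-\gamma z^3/6+O(|z|^5u^{-3/2}).$$
Consequently
$$\operatorname{Re}f=e^{-z^2/2}+O\big(u^{-1}e^{-z^2/4}\big),\qquad \operatorname{Im}f=-\tfrac16\gamma z^3e^{-z^2/2}+O\big(u^{-3/2}e^{-z^2/4}\big).$$

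The real part is even and the imaginary part is odd. So the integrand defining $g$ may be replaced by $\operatorname{Re}f\,\cos zy-\operatorname{Im}f\,\sin zy$. Gaussian tails beyond $\tau/\alpha$ are exponentially small in $u$. This gives (7), and differentiating under the integral gives
$$g'(0)=\tfrac12\gamma+O(u^{-3/2}),\quad g''(0)=-1+O(u^{-1}),\quad g'''(0)=O(u^{-1/2}),\quad \sup|g''''|=O(1).$$
Taylor's formula and the inequality $u^{-1/2}|y|^3\le y^2/u+y^4$ give (8). ∎

The empty set is regular by Lemma 5(i). Hence
$$p=\frac{1+O(1/u)}{\sqrt{2\pi}\,\sigma}.\tag{10}$$

## 4. Arbitrary sets of lengths

**Proposition 9 (linear statistics).** Let $\theta_j$ be real numbers with $\max_j|\theta_j|\to0$, and suppose that $v=\sum_j\mu_j\theta_j^2$ stays bounded. Put $\beta=\sigma^{-1}\sum_jw_j\theta_j$. Then
$$\mathbb E\exp\Big(i\sum_j\theta_j(C_j-\mu_j)\Big)=e^{-(v-\beta^2)/2}+o(1).$$

*Proof.* Note that $\beta^2\le v$ by Cauchy–Schwarz. The left side equals
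$$\frac{e^{-i\sum_j\theta_j\mu_j}}{2\pi p}\int_{-\pi}^{\pi}F(t)e^{-int}\,dt,\qquad F(t)=\exp\sum_j\mu_j\big(e^{i\theta_j+ijt}-1\big).$$
The triangle inequality on the unit circle gives $1-\cos(y+\theta)\ge\frac12(1-\cos y)-\frac12\theta^2$. Hence
$$|F(t)|\le e^{v/2}\,|\mathbb Ee^{itT}|^{1/2}.$$
Apply Lemma 6, and then (4) with $\zeta_j=w_je^{i\theta_j}$. By (10), the range $|t|>1/\alpha$ contributes $o(1)$.

On the remaining range put $t=z/\sigma$. There $|F|\le e^{v/2}e^{-z^2/6}$. For fixed $z$,
$$\sum_j\mu_j|\theta_j+jz/\sigma|^3\le\big(\max_j|\theta_j|+\alpha|z|/\sigma\big)(2v+2z^2)\to0 .$$
Thus $F(t)e^{-int-i\sum_j\theta_j\mu_j}=e^{-(v+2\beta z+z^2)/2}+o(1)$. Dominated convergence and (10) finish the proof. ∎

**Proposition 10 (the likelihood ratio).** If $B$ is regular and $m_B\le n/2$, then
$$\mathbb E\left|L_B-1+\frac{W_B^2-\sigma_B^2-aW_B}{2\sigma^2}\right|\lesssim\mathcal E_B .$$

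*Proof.* Write $W=W_B$, $s=\sigma_B$ and $\rho=\rho_B$. Apply Proposition 8 with $\varepsilon=1/4$, and put
$$U=\sqrt{2\pi}\,\tau\,q(n-T_B)=g(W/\tau)+r_*(n-T_B),\qquad Q=\frac{\gamma W}{2\tau}-\frac{W^2}{2\tau^2}.$$
We first show that
$$\mathbb E\,|U-g(0)-r_*(n)-Q|\lesssim\mathcal E_B.\tag{11}$$

By (8), (2) and $\tau\sqrt u\asymp n$,
$$\mathbb E|g(W/\tau)-g(0)-Q|\lesssim\frac{\mathbb E|W|}{nu}+\frac\rho u+\rho^2\le\mathcal E_B .$$

It remains to bound $|r_*(n-T_B)-r_*(n)|$. On the event $G=\{T_B\le3n/4\}$, its expectation is at most $2u^{-10}m_B/n$ by (9). On $G^c$ it is at most $U+O(1)$, since $g$ and $r_*(n)$ are bounded.

The sixth moment bound in (2) gives
$$\mathbb P(G^c)\le\mathbb P(W>n/5)\lesssim\rho u^{-3}.$$
Next use the Poisson identity $\mathbb E[Y_j\varphi(Y)]=\mu_j\mathbb E\varphi(Y+\mathbf e_j)$, where $\mathbf e_j$ is the $j$th unit vector. It gives
$$n\,\mathbb P(T=n,\,G^c)\le\sum_{j\le\alpha}w_j\,\mathbb P\big(T=n-j,\ T_B>\tfrac34n-\alpha\big)\le w_\alpha\,\mathbb P(W>n/5).$$
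Therefore
$$\mathbb E[U;G^c]=\sqrt{2\pi}\,\tau\,\mathbb P(T=n,\,G^c)\lesssim w_\alpha\rho u^{-3}\lesssim\rho/u.$$
This proves (11).

Now $L_B=U/\mathbb EU$, and $\mathbb EU=\sqrt{1-\rho}\,(1+O(1/u))$ by (10). This is bounded below, since $\rho\le\frac12+o(1)$. Subtracting means in (11) gives
$$\mathbb E\Big|L_B-1-\frac{Q-\mathbb EQ}{\mathbb EU}\Big|\lesssim\mathcal E_B .$$

Finally, $\tau^2=\sigma^2(1-\rho)$ and $\gamma\tau^3=a\sigma^2-\sum_Bj^2w_j=a\sigma^2(1+O(\rho))$. So in $(Q-\mathbb EQ)/\mathbb EU$ the coefficients of $W$ and of $W^2-s^2$ are $a/(2\sigma^2)$ and $-1/(2\sigma^2)$, each up to a factor $1+O(\rho+1/u)$. Since $a/\sigma^2\asymp1/n$, removing these factors costs $O(\mathcal E_B)$. ∎

**Proof of Theorem 3.** Part (c) follows from (1) and Proposition 10.

For the upper bound in (a) we may assume $xm_B\le n/4$, since otherwise it is trivial. Then $B$ is regular by Lemma 5(i). Using $\mathbb E|W_B|\le2m_B$ and $\rho_B\le2m_B/n$ in (c) gives $d_B\lesssim m_B/n$.

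For the remaining statements we may pass to a subsequence along which $\rho_B\to\rho\in[0,1]$. Put $S_B=\sum_{j\in B}jC_j$.

*Lower bound in (a).* We may assume $\rho>0$, so that $\sigma_B/\alpha\to\infty$. Proposition 9, with $\theta_j=tj\mathbf 1_{j\in B}/\sigma_B$ for fixed real $t$, gives
$$(S_B-m_B)/\sigma_B\Rightarrow\mathcal N(0,1-\rho).$$
On the other hand $W_B/\sigma_B\Rightarrow Z$. Testing on symmetric intervals gives $\liminf d_B\ge\Psi(\rho)$. The last assertion of (a) follows from Lemma 4, because $x$ is bounded when $\alpha\ge\varepsilon\log n$.

*Part (b).* If $\rho=1$, use (a). Otherwise apply Proposition 8 with $\varepsilon=(1-\rho)/2$. By Chebyshev's inequality, $n-T_B\ge\varepsilon n$ with probability tending to one. Also $W_B/\sigma\Rightarrow\sqrt\rho\,Z$. By (7), (9) and (10),
$$L_B\Rightarrow\frac1{\sqrt{1-\rho}}\exp\Big(-\frac{\rho Z^2}{2(1-\rho)}\Big).$$
The limit is the density of $\mathcal N(0,1-\rho)$ relative to $\mathcal N(0,1)$, evaluated at $Z$. Since $(1-L_B)_+$ is bounded, (1) gives $d_B\to\Psi(\rho)$.

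*Part (d).* Here $\rho>0$ and $\max_j\rho_{\{j\}}\le2\mu_\alpha/u\to0$. So we can split $B$ into two sets $B_1,B_2$ with $\rho_{B_i}\to\rho/2$. By Proposition 9, the pair $\big((S_{B_i}-m_{B_i})/\sigma\big)_{i=1,2}$ converges to a Gaussian vector whose coordinates have covariance $-\rho^2/4\ne0$. If $C_B$ were within $o(1)$ of a product measure along a subsequence, the limiting coordinates would be independent, a contradiction. ∎

## 5. Proof of Theorem 2

**(a)** By Lemma 4,
$$\rho_{[b]}=\frac{x^b-1}{x^\alpha-1}+o(1)=e^{-\xi(1-b/\alpha)}+o(1)=u^{-(1-b/\alpha)}+o(1).$$
Let $b\le\alpha-2$, and pass to a subsequence along which $\rho_{[b]}$ converges. If the limit is $1$, use Theorem 3(a). Otherwise $[b]$ is regular by Lemma 5(ii), and Theorem 3(b) applies.

Now let $b\ge\alpha-1$. We always have $\sum_{j<\alpha}jC_j\equiv n\pmod\alpha$. Since $\mu_1\ge\vartheta$, the variable $T_{[\alpha-1]}$ is distributed as a Poisson$(\vartheta)$ variable plus an independent integer variable. Whatever the value of the latter, the congruence fails for at least one of the values $0,1$ of the former. Hence $d_b\ge e^{-\vartheta}\min(1,\vartheta)$.

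**(b)** By (a) we have $\rho_{[b]}\to0$ and eventually $b\le\alpha-2$. So $[b]$ is regular and Theorem 3(c) applies. We must show that its main term dominates the error.

Put $X=W/s$, $\;\beta=\alpha/s$ and $Q=X^2-1-\beta X$. Since $s^2\ge\vartheta b^2/2$, (2) shows that each moment of $X$ is bounded. In particular $\|Q\|_4\lesssim1+\beta$.

Let $k_3,k_4$ be the third and fourth cumulants of $X$. Cauchy–Schwarz gives $(\sum j^3\mu_j)^2\le\sum j^2\mu_j\sum j^4\mu_j$, with sums over $[b]$. That is, $k_3^2\le k_4$. Since $k_3$ is bounded,
$$\mathbb EQ^2=2+(k_4-k_3^2)+(\beta-k_3)^2\gtrsim(1+\beta)^2 .$$
Hölder's inequality $\|Q\|_2^3\le\|Q\|_1\|Q\|_4^2$ now gives $\|Q\|_1\asymp1+\beta$. Equivalently,
$$\mathbb E|W^2-s^2-\alpha W|\asymp s^2+\alpha s .$$

Replacing $\alpha$ by $a$ changes the left side by $o(\alpha s)$. Also $m_{[b]}\le bw_\alpha\lesssim s\,u\log u$, so
$$\mathcal E_{[b]}=o\Big(\frac sn+\frac{s^2}{n\alpha}\Big).$$
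Together with $\sigma^2\sim n\alpha$, this proves the main formula.

If $s/\alpha\to0$, then $\mathbb E|W^2-s^2|\le2s^2$ is negligible, which gives the first special case.

If $s/\alpha\to\infty$, then $X\Rightarrow Z$ and $\mathbb E|Q|\to\mathbb E|Z^2-1|=4/\sqrt{2\pi e}$. Moreover $s^2\le\vartheta b^2x^b$ forces $x^b\to\infty$. By (3), $s^2\sim b\,m_{[b]}\sim b\,n\,x^{b-\alpha}$, which gives the second special case. ∎

## 6. Proof of Theorem 1

### 6.1 Set-up

Put $\Lambda_j=\sum_{i=j}^\alpha\mu_i$ for $1\le j\le\alpha+1$, and call these numbers *grid points*. We realise the Poisson model as $Y_j=N(\Lambda_j)-N(\Lambda_{j+1})$. Then, for $j\ge1$, we have $\ell_k^*\ge j$ if and only if $\Gamma_k\le\Lambda_j$.

For a *top interval* $B=\{j,\dots,\alpha\}$ write $\lambda=\Lambda_j$. Summing the geometric series gives
$$1-x^{-|B|}\le m_B/n\le\lambda/u .\tag{12}$$
We need three facts.

**(G)** *If $0\le t\le(1-\varepsilon)u$, then $[t,t+2\mu_\alpha]$ contains a grid point.*

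Indeed, $\mu_j\le2\mu_\alpha$ for $j>\alpha/2$, and by (12) these $\mu_j$ sum to at least $(1-e^{-\xi/2})u$.

**(I)** *If $0<\lambda\le(1-\varepsilon)u$, then $|B|/\alpha\lesssim\lambda/(u\xi)$, $\;m_B/n\sim\lambda/u$, and $B$ is regular.*

The first claim follows from (12). It shows that $|B|=o(\alpha)$, which gives the second. It also shows that $A$ is an interval with at least two elements. Since $m_A\ge\varepsilon n$, Lemma 5(ii) applies.

**(T)** *Let $\varphi,\psi$ be functions of a count vector. Suppose that a set $E$ of count vectors is determined by $\psi$, and that on $E$ the value of $\psi$ determines that of $\varphi$. Then*
$$d_{TV}(\varphi(C),\varphi(Y))\le d_{TV}(\psi(C),\psi(Y))+\mathbb P(Y\notin E).$$

To see this, bound $\mathbb P(\varphi(Y)\in S)-\mathbb P(\varphi(C)\in S)$ from above by intersecting both events with $E$.

### 6.2 Part (a)

We may assume $K\le u/20$. Put $\lambda_0=2K+20\log u$. For $\lambda\ge\lambda_0$,
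$$\mathbb P(N(\lambda)<K)\le e^{K}\,\mathbb Ee^{-N(\lambda)}\le e^{K-\lambda/2}\le u^{-10}.\tag{13}$$

Suppose first that $\mu_\alpha\ge\lambda_0$. Then $\alpha\le w_\alpha\lesssim u\log u$, so (10) gives $1/p\lesssim\alpha\sqrt u\lesssim u^2$. Thus
$$\mathbb P(C_\alpha<K)\le\mathbb P(Y_\alpha<K)/p\lesssim u^{-8}.$$
Both vectors of longest cycles equal $(\alpha,\dots,\alpha)$ with probability $1-O(u^{-8})$, and (a) follows in this case.

Now suppose that $\mu_\alpha<\lambda_0$. By (G), choose a top interval $B$ with $\lambda_0\le\lambda\le3\lambda_0\le u/2$. It is regular by (I).

Put $X=N(\lambda)-\lambda$ and $\eta=|B|/\alpha\lesssim\lambda/(u\xi)$. Then
$$\|W_B/\alpha-X\|_2\le\eta\sqrt\lambda,\qquad |\sigma_B^2/\alpha^2-\lambda|\le2\eta\lambda,\qquad \|W_B/\alpha\|_2\le\|X\|_2=\sqrt\lambda .$$
Since $a/\alpha=1+O(1/\xi)$, it follows that
$$\mathbb E\left|\frac{W_B^2-\sigma_B^2-aW_B}{\alpha^2}-(X^2-\lambda-X)\right|\lesssim\eta\lambda+\frac{\sqrt\lambda}{\xi}.$$
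Observe that $X^2-\lambda-X=M(\lambda)$, where
$$M(t)=(N(t)-t)^2-N(t)$$
is a martingale for the natural filtration $(\mathcal F_t)$ of $N$. By (12), $\mathcal E_B\lesssim\lambda^2/u^2$. Proposition 10 therefore gives
$$\mathbb E\Big|L_B-1+\frac{\alpha^2}{2\sigma^2}M(\lambda)\Big|\lesssim\frac{\lambda^2}{u^2}+\frac{\sqrt\lambda}{u\xi}\lesssim\Delta,\qquad\Delta:=\frac Ku\Big(\frac Ku+\frac1{\sqrt{\log u}}\Big).\tag{14}$$

In both vectors of $K$ longest cycles, replace the entries outside $B$ by zero. By (T) and (13), this changes their distance by at most $u^{-10}$. The truncated vectors are the same function of $C_B$ and of $Y_B$. Their distance is therefore $\frac12\mathbb E\big|\mathbb E[L_B-1\mid\mathcal G]\big|$, where $\mathcal G$ is generated by the truncated Poisson vector.

Put
$$V=M(\Gamma_K)=(\Gamma_K-K)^2-K .$$
We have $\mathcal G\subset\mathcal F_{\Gamma_K\wedge\lambda}$. The stopped martingale $M(t\wedge\Gamma_K)$ is dominated by the integrable variable $(K+\Gamma_K)^2+K$. Optional stopping gives
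$$\mathbb E[M(\lambda)\mid\mathcal G]=\mathbb E[M(\Gamma_K\wedge\lambda)\mid\mathcal G]=\mathbb E[V\mid\mathcal G].$$
Combining this with (14),
$$D_K=\frac{\alpha^2}{4\sigma^2}\,\mathbb E\big|\mathbb E[V\mid\mathcal G]\big|+O(\Delta).\tag{15}$$
Since $\mathbb E|V|\le2K$ and $\alpha^2/\sigma^2\sim1/u$, part (a) follows.

### 6.3 Part (b)

The central limit theorem and uniform integrability give $c_K/K\to\frac14\mathbb E|Z^2-1|=1/\sqrt{2\pi e}$. Each $c_K$ is positive, so $c_K\asymp K$. Since $\mathbb EV=0$,
$$c_1=\tfrac12\int_2^\infty(t^2-2t)e^{-t}\,dt=2e^{-2}.$$

Under the hypotheses of (b), formula (15) applies and $\Delta=o(K/u)$. It therefore suffices to find a $\mathcal G$-measurable $V'$ with $\mathbb E|V-V'|=o(K)$. Passing to subsequences, we may assume that $K$ is constant or that $K\to\infty$.

*Constant $K$.* Then $\mu_\alpha\to0$. On $\{\Gamma_K\le\lambda\}$ let $\Gamma'$ be the least grid point not below $\Gamma_K$. By (G) it is within $2\mu_\alpha$ of $\Gamma_K$. Put
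$$V'=\big((\Gamma'-K)^2-K\big)\mathbf 1_{\{\Gamma_K\le\lambda\}}.$$
This is $\mathcal G$-measurable. Since $\lambda\to\infty$, dominated convergence gives $\mathbb E|V-V'|\to0$.

*$K\to\infty$.* By (G), choose a grid point $t\in[K-K^{2/3}-2\mu_\alpha,\ K-K^{2/3}]$. Then $t\sim K$, and the event $E=\{N(t)<K\}$ has probability tending to one. The variable $\min(N(t),K)$ is $\mathcal G$-measurable, and hence so is $V'=M(t)\mathbf 1_E$.

On $E$ we have $\mathbb E[V\mid\mathcal F_t]=M(t)$, so $\mathbb E[VV']=\mathbb E[V'^2]$. The moments of the gamma and Poisson laws give
$$\mathbb EV^2=2K^2+6K,\qquad \mathbb EM(t)^2=2t^2,\qquad \mathbb EM(t)^4\lesssim t^4.$$
Using Cauchy–Schwarz for the last term below,
$$\mathbb E(V-V')^2=2K^2+6K-2t^2+\mathbb E[M(t)^2;E^c]=o(K^2).$$
This proves (b).

### 6.4 Part (c)

Here $\mu_\alpha=o(u)$. Fix $t\in(0,1)$. By (G), choose a top interval $B$ with $\lambda\sim tu$. By (I), Lemma 4 and Theorem 3(b), $d_B\to\Psi(t)$.

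If $t<\kappa$, then $N(\lambda)<K$ with probability tending to one. When fewer than $K$ cycles have length in $B$, the $K$ longest cycles determine the counts in $B$. So (T) gives $d_B\le D_K+o(1)$.

If $t>\kappa$, then $N(\lambda)\ge K$ with probability tending to one. In that case the counts in $B$ determine the $K$ longest cycles. So (T) gives $D_K\le d_B+o(1)$.

Letting $t$ tend to $\min(\kappa,1)$, from both sides if $\kappa<1$, proves (c).

### 6.5 Part (d)

The upper bound is trivial for $H>u^{2/3}$, so let $1\le H\le u^{2/3}$. Write $\mu=\mu_\alpha$ and $k=\lfloor H/\mu\rfloor$. By Lemma 4, $x\to1$, $\;\log x\sim\mu/u$, and $k/\alpha\le H/u\to0$.

Let $B$ consist of the $k$ largest lengths. The distance in question equals the distance between $C_B$ and a vector of $k$ independent Poisson$(\mu)$ variables. Since $m_B\le kw_\alpha\le H\alpha$, Theorem 3(a) gives $d_B\lesssim H/u$.

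We have $1/\alpha=(\log x)/\xi=o(\log x)$. Hence, uniformly for $0\le i<k$,
$$\frac{\mu_{\alpha-i}}{\mu}=\frac{x^{-i}}{1-i/\alpha}=1-(1+o(1))\frac{i\mu}{u}.\tag{16}$$
The Hellinger affinity of the two Poisson product laws is $e^{-S/2}$, where
$$S=\sum_{i<k}\big(\sqrt{\mu_{\alpha-i}}-\sqrt\mu\big)^2\lesssim H^3/u^2 .$$
Their total variation distance is therefore at most $\sqrt{1-e^{-S}}\le\sqrt S$. This proves the bound $O(H^{3/2}/u)$.

For the converse take $H=cu^{2/3}$ with fixed $c\in(0,1]$. The totals of the two Poisson vectors are Poisson variables with means asymptotic to $H$. By (16), these means differ by
$$(1+o(1))\frac{H^2}{2u}\sim\tfrac12c^{3/2}\sqrt H .$$
By the central limit theorem, the distance between the totals stays bounded away from zero, while $d_B\to0$. The distance in (d) is nondecreasing in $H$, so it cannot tend to zero unless $H=o(u^{2/3})$. ∎

## 7. Two remarks

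**Some regularity is needed in Theorem 3(b).** Let $\alpha/\log n\to\infty$ and let $B$ be the set of odd lengths, so that $\rho_B\to1/2$. The sum $\sum_BjC_j$ always has the parity of $n$, whereas $T_B$ is asymptotically uniform modulo $2$. Hence $\liminf d_B\ge1/2$, although $\Psi(1/2)\approx0.17$.

**The tilt by $x$ is needed for these rates, even for fixed points.** Take $\vartheta=1$ and $\alpha=\lceil n^{2/3}\rceil$. Theorem 2 gives $\mathbb P(C_1=0)=e^{-x}+O(1/n)$. Therefore
$$d_{TV}\big(C_1,\mathrm{Poisson}(1)\big)\gtrsim n^{-2/3}\log n .$$
This is consistent with the bound of [5]. Theorem 1 in the arXiv version of [8] would give $O(1/n)$ here, so it cannot hold as stated. For this reason we have not used it as a benchmark.

## References

1. R. Arratia, A. D. Barbour, S. Tavaré, *Logarithmic Combinatorial Structures: a Probabilistic Approach*, EMS, 2003.
2. R. Arratia, D. Stark, S. Tavaré, Total variation asymptotics for Poisson process approximations of logarithmic combinatorial assemblies, *Ann. Probab.* 23 (1995), 1347–1388.
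3. R. Arratia, S. Tavaré, Independent process approximations for random combinatorial structures, *Adv. Math.* 104 (1994), 90–154.
4. V. Betz, J. Mühlbauer, H. Schäfer, D. Zeindler, Precise asymptotics of longest cycles in random permutations without macroscopic cycles, *Bernoulli* 27 (2021), 1529–1555. Numbering follows arXiv:2004.09904.
5. V. Betz, H. Schäfer, D. Zeindler, Random permutations without macroscopic cycles, *Ann. Appl. Probab.* 30 (2020), 1484–1505.
6. S. DeSalvo, G. Menz, A robust quantitative local central limit theorem with applications to enumerative combinatorics and random combinatorial structures, arXiv:1610.07664.
7. P. Diaconis, D. Freedman, Conditional limit theorems for exponential families and finite versions of de Finetti's theorem, *J. Theoret. Probab.* 1 (1988), 381–410.
8. D. Judkovich, The cycle structure of permutations without long cycles, arXiv:1905.04636.
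9. E. Manstavičius, R. Petuchovas, Local probabilities for random permutations without long cycles, *Electron. J. Combin.* 23 (2016), P1.58.
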